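\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title[A short proof of the convergence rate for FKPP with nonlinear advection]
{A short proof of the $O(1/t)$ convergence rate for an FKPP model with nonlinear advection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patterson recently showed that steep solutions of an FKPP equation with nonlinear advection approach the minimal speed traveling wave at the rate $1/t$. We give a short proof of this theorem. One application of the maximum principle, in the style of Hamilton's gradient estimate, bounds the shape defect function by a concave function of the solution divided by $t$. The argument needs no information about the front location, and it gives a constant that does not depend on the initial data.
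\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and the main result}
This note concerns the Cauchy problem
\begin{equation}\label{e.main}
    u_t+\chi (A(u))_x=u_{xx}+f(u)\quad\text{in }(0,\infty)\times\R,
    \qquad u(0,\cdot)=u_0,
\end{equation}
where $f(u)=u-A(u)$ and $u_0:\R\to[0,1]$ is measurable. We exclude the trivial data $u_0\equiv0$ and $u_0\equiv1$. Throughout, $\chi\in[0,1]$, and $A\in C^2([0,1])$ satisfies
\begin{equation}\label{e.A}
    A(0)=A'(0)=0,\qquad A(1)=1,\qquad s\mapsto A(s)/s\ \text{ is increasing and convex}.
\end{equation}
The choice $A(s)=s^2$ gives the Fisher-KPP equation \cite{Fisher,KPP} when $\chi=0$ and the Burgers-FKPP equation \cite{AHR1} when $\chi>0$.

The slowest traveling wave of \eqref{e.main} has speed $2$; see \cite{HR} and \cite[Section 1.1]{P}. Its profile $U_*:\R\to(0,1)$ satisfies
\begin{equation}\label{e.wave}
    -2U_*'+\chi A'(U_*)U_*'=U_*''+f(U_*),\qquad U_*(-\infty)=1,\qquad U_*(+\infty)=0,
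\end{equation}
as well as $U_*'<0$ and $U_*'(\pm\infty)=0$. We fix the translate with $U_*(0)=1/2$. Our goal is the following theorem, in which ``steep'' means steeper than $U_*$ (Definition~\ref{d.steep}).

\begin{theorem}\label{t.main}
Let $\chi\in[0,1]$, let $A$ satisfy \eqref{e.A}, and let $u$ solve \eqref{e.main} with steep initial data. For each $t>0$ there is a unique point $m(t)$ with $u(t,m(t))=1/2$, and
\begin{equation}\label{e.rate}
    \norm{u(t,\cdot+m(t))-U_*}_{L^\infty}\le\frac Ct ,
\end{equation}
where $C$ depends only on $\chi$ and $A$.
\end{theorem}

The rate \eqref{e.rate} is due to Patterson \cite[Theorem 1.1]{P}. That result also assumes that $u_0$ vanishes on a half-line, and it allows $C$ to depend on the data. For the Fisher-KPP equation, Graham \cite{Graham} had obtained the rate from a fine expansion of $m(t)$ and had shown that it is optimal. An, Henderson, and Ryzhik \cite{AHR3} then found that, for equations without advection, it is enough to know $m(t)$ up to $O(1)$.

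The proof in \cite{P} also starts from the front location. Up to $O(1)$, this is $2t-\frac32\log t$ in the pulled case $\chi<1$ and $2t-\frac12\log t$ in the pushmi-pullyu case $\chi=1$. It is then combined, separately in the two cases, with energy estimates, a weighted Nash inequality, a duality argument, and, when $\chi<1$, refined expansions of the tails. The proof below uses none of these ingredients. In particular, the asymptotics of $m(t)$, which are a separate result of \cite{P}, are neither used nor reproved here.

\subsection{The shape defect function}
Define $\eta$ by $-U_*'=\eta(U_*)$ and $\eta(0)=\eta(1)=0$. It is continuous on $[0,1]$ and positive on $(0,1)$. As in \cite{AHR3,P}, we work with the shape defect function
\[
    w=-u_x-\eta(u),
\]
which was introduced by An, Henderson, and Ryzhik in \cite{AHR2}.

\begin{definition}\label{d.steep}
The initial data $u_0$ is steep if $-u_0'\ge\eta(u_0)$ in the sense of distributions.
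\end{definition}

For example, the indicator function of $(-\infty,0]$ is steep. We bound $w$ in terms of the concave function $\phi$ that solves
\begin{equation}\label{e.phi}
    \eta\,\phi''=-1\quad\text{in }(0,1),\qquad \phi(0)=0,\qquad\phi(1)=B .
\end{equation}
Up to a linear function, $\phi$ is a primitive of the inverse function $U_*^{-1}$.

\begin{theorem}\label{t.w}
There is $B\ge1$, depending only on $\chi$ and $A$, such that every solution of \eqref{e.main} satisfies
\begin{equation}\label{e.upper}
    w\le\frac{\phi(u)}{2t}\qquad\text{in }(0,\infty)\times\R .
\end{equation}
If $u_0$ is steep, then also $w\ge0$.
\end{theorem}

Theorem~\ref{t.main} follows from this, with $C=\norm{\phi}_{L^\infty}/(4\eta(1/2))$. To give an example, take $A(s)=s^2$ and $\chi=1$. Then $\eta(s)=s(1-s)$, the choice $B=1$ works, and
\[
    \phi(s)=s-s\log s-(1-s)\log(1-s),\qquad C=\log(1+e).
\]

\subsection{Key elements of the proof of Theorem~\ref{t.w}}
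We use a linear parabolic operator $\cL$ for which
\[
    \cL w\le0\qquad\text{and}\qquad\cL\,\phi(u)\ge2w .
\]
Then $2tw-\phi(u)$ is a subsolution, and \eqref{e.upper} follows. The choice \eqref{e.phi} is what produces the term $2w$: the diffusion of $\phi(u)$ contributes
\[
    -\phi''(u)\,u_x^2=\frac{(\eta+w)^2}{\eta}\ge\eta+2w .
\]
What remains is an inequality between functions of one variable, Lemma~\ref{l.phi}.

This scheme is borrowed from Hamilton \cite{Hamilton}, who showed that $t|\nabla u|^2/u-u\log(1/u)$ is a subsolution when $0<u\le1$ solves the heat equation. Guo, Wang, and Zhou \cite[proof of Theorem 2.1, Step 2]{GWZ} use it for the Fisher-KPP equation to obtain $|\nabla\log u|^2\le f'(0)+t^{-1}\log(1/u)$. That estimate compares the slope of $u$ with the slope of an exponential, whereas \eqref{e.upper} compares it with the slope of the wave itself. Bounding $u_x$ by barriers that depend on $(t,u)$ is the phase plane method of Fife and McLeod \cite{FM}. The new element here is the function $\phi$, together with Lemma~\ref{l.phi}.

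\subsection{Organization of the paper}
In Section~\ref{s.convergence}, we state two lemmas about $\eta$ and $\phi$ and deduce both theorems from them. The lemmas are proved in Section~\ref{s.ode}. The equation for $w$ is derived in Appendix~\ref{s.derivation}.

\subsection{Notation and standard facts}
The letters $c$ and $C$ denote positive constants that depend only on $\chi$ and $A$. In a partial differential equation, functions of $s\in(0,1)$ are evaluated at $u(t,x)$.

The function $\alpha(s)=A(s)/s$ is increasing and convex with $\alpha(0^+)=0$ and $\alpha(1)=1$. Hence $0\le\alpha\le s\alpha'$ and $\alpha\le s$. It follows that, on $(0,1)$,
\begin{equation}\label{e.A_facts}
    A''\ge0,\qquad 0\le 2A\le sA'\le Cs^2,\qquad f'\le1,\qquad 0<f\le C(1-s).
\end{equation}

We use the following standard parabolic theory; see, for instance, \cite{Friedman}. Problem \eqref{e.main} has a unique mild solution with values in $[0,1]$, and the comparison principle holds. For $t>0$, the solution is classical, $0<u<1$, and $|u_x|\le C(1+t^{-1/2})$. If $u_0$ has two bounded derivatives, then $u$ and $u_x$ are bounded and uniformly continuous up to $t=0$. If a sequence of data converges almost everywhere, then the solutions and their $x$-derivatives converge locally uniformly for $t>0$.

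Given a solution $u$, we set
\[
    P=\partial_t-\partial_x^2+\chi A'(u)\,\partial_x .
\]
Since its drift is bounded, $P$ obeys the maximum principle in the following form. Suppose that $z$ is bounded above on $(0,T]\times\R$, that $Pz\le qz$ classically for a function $q\le1$, and that $\limsup_{t\to0}\sup_xz(t,x)\le0$. Then $z\le0$ on $(0,T]\times\R$.

\section{Convergence for $0\le\chi\le1$}\label{s.convergence}

On $(0,1)$, define
\[
    \kappa=\frac f\eta-1\qquad\text{and}\qquad\mu=\eta\kappa' .
\]
In this notation, the wave equation \eqref{e.wave} reads
\begin{equation}\label{e.eta}
    \eta'=1-\kappa-\chi A' .
\end{equation}
In particular, $\eta,\kappa\in C^2(0,1)$. The first lemma collects the facts that we need about the wave.

\begin{lemma}\label{l.eta}
On $(0,1)$, we have $\kappa\ge0$ and
\begin{equation}\label{e.mu}
    \max\{0,\kappa^2-A'\}\le\mu\le\kappa^2 .
\end{equation}
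Moreover, $\eta$ is concave.
\end{lemma}

The second lemma fixes the constant $B$.

\begin{lemma}\label{l.phi}
For each $B\ge1$, problem \eqref{e.phi} has a nonnegative solution $\phi\in C([0,1])\cap C^2(0,1)$. If $B$ is large enough, depending only on $\chi$ and $A$, then
\begin{equation}\label{e.G}
    G:=\eta+f\phi'-f'\phi+2\mu\phi\ge0\qquad\text{on }(0,1).
\end{equation}
\end{lemma}

We postpone their proofs to Section~\ref{s.ode} and first show how they imply the theorems.

\subsection{Bounds on the shape defect function: proof of Theorem~\ref{t.w}}

\begin{proof}
Let $p=-u_x=\eta+w$. By the chain rule, every $\psi\in C^2(0,1)$ satisfies
\begin{equation}\label{e.chain}
    P\psi(u)=f\psi'-\psi''p^2 .
\end{equation}
The short computation in Appendix~\ref{s.derivation} gives
\begin{equation}\label{e.w}
    Pw=\big(f'-\kappa'(p+\eta)\big)w=(f'-2\mu)w-\kappa'w^2 .
\end{equation}
Note that $\kappa'\ge0$ by Lemma~\ref{l.eta}.

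\smallskip
\emph{The upper bound.} Take $\phi$ from Lemma~\ref{l.phi}, and set $\cL=P-(f'-2\mu)$. By \eqref{e.w}, we have $\cL w\le0$. By \eqref{e.chain}, \eqref{e.phi}, and \eqref{e.G},
\[
    \cL\,\phi(u)=f\phi'+\frac{(\eta+w)^2}{\eta}-(f'-2\mu)\phi=G+2w+\frac{w^2}{\eta}\ge2w .
\]
Therefore, $z=2tw-\phi(u)$ satisfies
\[
    \cL z=2w+2t\,\cL w-\cL\,\phi(u)\le0 .
\]
Since $f'-2\mu\le1$ and $z\le2t|u_x|\le C(t+\sqrt t)$, the maximum principle gives $z\le0$. This is \eqref{e.upper}.

\smallskip
\emph{The lower bound.} Suppose first that $u_0$ is steep and has two bounded derivatives. Comparing $u$ with its translates shows that $p\ge0$, so $f'-\kappa'(p+\eta)\le1$. The maximum principle, applied to $-w$ and the first form of \eqref{e.w}, gives $w\ge0$.

Any steep $u_0$ is a limit of such data. Indeed, $u_0$ is nonincreasing after a change on a null set. On the interval where $0<u_0<1$, the nondecreasing function $U_*^{-1}(u_0)$ has derivative $-u_0'/\eta(u_0)\ge1$ almost everywhere. Hence $u_0(x)=U_*(x+g(x))$ for a nondecreasing $g:\R\to[-\infty,+\infty]$. Let $g_n$ be obtained by truncating $g$ at $\pm n$ and mollifying at scale $1/n$. The data $u_{0,n}(x)=U_*(x+g_n(x))$ have two bounded derivatives, and they are steep because
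\[
    -u_{0,n}'=(1+g_n')\,\eta(u_{0,n})\ge\eta(u_{0,n}).
\]
They converge to $u_0$ almost everywhere, so the inequality $w\ge0$ passes to the limit.
\end{proof}

\subsection{From the shape defect to the rate: proof of Theorem~\ref{t.main}}

\begin{proof}
Fix $t>0$. Since $w\ge0$, the function $U_*^{-1}(u(t,\cdot))$ has derivative $p/\eta\ge1$. Hence it has exactly one zero $m(t)$, and $v=u(t,\cdot+m(t))$ satisfies
\begin{equation}\label{e.one_side}
    v\ge U_*\quad\text{on }(-\infty,0],\qquad v\le U_*\quad\text{on }[0,\infty).
\end{equation}

To bound $v$ from the other side, we stretch the wave vertically. Take any $\lambda>\norm{\phi}_{L^\infty}/(2t\,\eta(1/2))$, and set
\[
    W=U_*+\lambda\big(U_*-\tfrac12\big),\qquad\text{so that}\qquad
    U_*=\frac{1}{1+\lambda}\,W+\frac{\lambda}{1+\lambda}\cdot\frac12 .
\]
At any point where $W=v$, the concavity of $\eta$ and \eqref{e.upper} give
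\[
    -W'=(1+\lambda)\,\eta(U_*)\ge\eta(W)+\lambda\,\eta(1/2)>\eta(v)+\frac{\phi(v)}{2t}\ge-v' .
\]
Thus $v-W$ has a positive derivative at each of its zeros, and so $x=0$ is its only zero. It follows that $v<W$ for $x<0$ and $v>W$ for $x>0$. Together with \eqref{e.one_side}, this places $v$ between $U_*$ and $W$. Consequently, $|v-U_*|\le\lambda/2$. Letting $\lambda$ decrease to its lower limit yields \eqref{e.rate} with $C=\norm{\phi}_{L^\infty}/(4\eta(1/2))$.
\end{proof}

\section{Properties of $\eta$ and $\phi$}\label{s.ode}

\subsection{The wave profile: proof of Lemma~\ref{l.eta}}
The inequalities $\kappa'\ge0$ and $\eta\ge\chi f$ appear in \cite[Lemma 3.3 and Corollary 3.6]{P}, and concavity of $\eta$ is used for equations without advection in \cite{AHR3}. We give a direct proof that starts from the endpoint $s=1$, so that no asymptotics at $s=0$ are needed.

\begin{proof}
By \eqref{e.eta},
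\[
    (\eta-f)'=(1-\chi)A'-\kappa\qquad\text{and}\qquad(\eta-\chi f)'=1-\chi-\kappa .
\]
Wherever $\eta-f>0$, we have $\kappa<0$, so $\eta-f$ is increasing. Wherever $\eta-\chi f<0$, we have $\chi>0$ and $\kappa>1/\chi-1\ge1-\chi$, so $\eta-\chi f$ is decreasing. Both functions vanish at $s=1$, so neither situation can occur. Thus $\chi f\le\eta\le f$, which means that
\begin{equation}\label{e.trap}
    \kappa\ge0\qquad\text{and}\qquad0\le1-\chi(1+\kappa)\le1 .
\end{equation}
Differentiating $f=(1+\kappa)\eta$ and using \eqref{e.eta}, we find
\begin{equation}\label{e.riccati}
    \mu=f'-(1+\kappa)\eta'=\kappa^2-\big(1-\chi(1+\kappa)\big)A' .
\end{equation}
By \eqref{e.trap}, this gives $\kappa^2-A'\le\mu\le\kappa^2$.

To see that $\mu\ge0$, differentiate \eqref{e.riccati}:
\[
    \mu'=(2\kappa+\chi A')\frac\mu\eta-\big(1-\chi(1+\kappa)\big)A'' .
\]
Hence $\mu'\le0$ wherever $\mu<0$. If $\mu(s_0)=-\delta<0$, then $\mu\le-\delta$ on $[s_0,1)$, and there
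\[
    \kappa'\le-\frac\delta\eta\le-\frac{\delta}{f}\le-\frac{c\,\delta}{1-s}.
\]
This forces $\kappa\to-\infty$ as $s\to1$, contrary to \eqref{e.trap}. Therefore $\mu\ge0$. Finally, $\eta''=-\kappa'-\chi A''\le0$.
\end{proof}

\subsection{The concave weight: proof of Lemma~\ref{l.phi}}

\begin{proof}
Since $\eta$ is concave and positive, $\eta\ge cs(1-s)$. Thus a primitive of $1/\eta$ has at most logarithmic singularities at $0$ and $1$. Integrating once more, we obtain a solution $\phi_0\in C([0,1])$ of $\eta\phi_0''=-1$ with $\phi_0(0)=\phi_0(1)=0$. By concavity and the logarithmic bound,
\begin{equation}\label{e.phi0}
    \max\{0,\phi_0'\}\le\frac{\phi_0}{s}\le C(1+|\log s|),\qquad\text{and}\qquad s\phi_0'(s)\to0\ \text{ as }s\to0 .
\end{equation}
The function $\phi=\phi_0+Bs$ solves \eqref{e.phi}, and $\phi\ge Bs$.

Let $H=\eta+f\phi'-f'\phi$, so that $G=H+2\mu\phi$. By \eqref{e.phi0}, we have $H(0^+)=0$. By \eqref{e.eta} and \eqref{e.phi},
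\[
    H'=\eta'-\frac f\eta+A''\phi=A''\phi-\chi A'-2\kappa .
\]
We integrate this from $0$ to $s$. Using $\phi\ge Bs$, the monotonicity of $\kappa$, and then $2A\le sA'$, we obtain
\[
    H\ge B(sA'-A)-A-2s\kappa\ge\frac{B-1}{2}\,sA'-2s\kappa .
\]
Therefore,
\begin{equation}\label{e.reduction}
    \frac{G}{2s}\ge\mu\,\frac\phi s-\kappa+\frac{B-1}{4}\,A' .
\end{equation}

Since $\kappa\ge0$ and $0\le\kappa'\le\kappa^2/\eta$, Gr\"onwall's inequality shows that either $\kappa\equiv0$ or $\kappa>0$ on $(0,1)$. In the first case, which is the case $\chi=1$, we have $\mu\equiv0$, and \eqref{e.reduction} gives $G\ge0$ for every $B\ge1$.

Suppose now that $\kappa>0$. We claim that there is $K\ge1$, independent of $B$, such that
\begin{equation}\label{e.claim}
    \frac1\kappa\le\frac{\phi_0}{s}+K\qquad\text{and}\qquad A'\le K\kappa^3\qquad\text{on }(0,1).
\end{equation}
Indeed, by \eqref{e.mu},
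\[
    \Big(\frac1\kappa-\phi_0'\Big)'=\frac1\eta\Big(1-\frac{\mu}{\kappa^2}\Big)\ge0 ,
\]
so $1/\kappa-\phi_0'$ is bounded above on $(0,1/2]$. On $[1/2,1)$, we have $1/\kappa\le1/\kappa(1/2)$. Together with \eqref{e.phi0}, these bounds prove the first inequality in \eqref{e.claim}. That inequality and \eqref{e.phi0} give $1/\kappa\le C(1+|\log s|)$. Hence $A'/\kappa^3\le Cs(1+|\log s|)^3$ is bounded, which proves the second.

Take $B=5K$. Then $\phi/s\ge1/\kappa+4K$ and $(B-1)/4\ge K$. Inserting these bounds into \eqref{e.reduction}, and using $\mu\ge0$ and $\mu+A'\ge\kappa^2$, we conclude that
\[
    \frac{G}{2s}\ge\frac{\mu-\kappa^2}{\kappa}+K(\mu+A')\ge-\frac{A'}{\kappa}+K\kappa^2\ge0 .
\]
The last step is the second inequality in \eqref{e.claim}.
\end{proof}

\appendix

\section{The equation for the shape defect function}\label{s.derivation}

Since $A$ is only $C^2$, it is convenient to work with the flux $F=p+\chi A(u)$, in terms of which \eqref{e.main} reads $u_t=f-F_x$. In the sense of distributions,
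\[
    F_t=-u_{tx}+\chi A'u_t=F_{xx}+f'p+\chi A'(f-F_x),
    \qquad\text{that is,}\qquad PF=f'p+\chi A'f .
\]
The drift and the right side of this equation are locally H\"older continuous for $t>0$. By interior regularity, $F$ is a classical solution.

Now $w=F-(\eta+\chi A)(u)$, and $(\eta+\chi A)''=-\kappa'$ by \eqref{e.eta}. Thus \eqref{e.chain} gives
\[
    Pw=f'p-f\eta'-\kappa'p^2 .
\]
Since $f'\eta-f\eta'=\eta^2\kappa'$ and $p=\eta+w$, this becomes
\[
    Pw=f'w-\kappa'(p^2-\eta^2),
\]
which is \eqref{e.w}. For $\chi=0$, it agrees with the equation in \cite{AHR3}. In \cite{P}, the factor $p+\eta=w+2\eta$ is printed as $2(w+\eta)$.

\end{document}
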